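\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}


\begin{document}

\title{The basis property of normal oscillations of a viscous capillary fluid in an open vessel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Small oscillations of a viscous incompressible fluid with surface tension are studied in a partially filled three-dimensional vessel. The shapes of the wall and of the free surface are arbitrary, and the contact angle may take any values in $(0,\pi)$. It is shown that, for almost every value of the viscosity, the root vectors form a Riesz basis with parentheses in the energy space, with one parenthesis in each dyadic interval. Thus every motion of finite energy is the sum of an unconditionally convergent series of finite groups of normal oscillations. The proof combines elliptic estimates at the contact line with averaging over two spectral parameters.
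\end{abstract}

\section{Introduction}
The spectral theory of small oscillations of a viscous fluid in an open vessel goes back to the 1964 paper of S.~Krein \cite{krein} and to the work of Askerov, Krein and Laptev \cite{akl}. The problem is not self-adjoint, and a central question is whether an arbitrary motion can be expanded in normal oscillations. When the free surface is subject only to gravity, the spectrum consists of two branches which accumulate at zero and at infinity, and the root vectors form an unconditional basis, see \cite{gre}, \cite{ahkm}. Surface tension changes the picture. Both branches, the bulk modes and the surface modes, now go to infinity along the positive semi-axis, and they are mixed with each other. The closest results known to us in this case are presented in the book of Kopachevsky and Krein \cite{kk}: discreteness and localization of the spectrum, completeness of the root vectors, and summability of the expansions by the Abel--Lidskii method. To the best of our knowledge, it has remained open whether the expansions converge without summation factors. The general theorems on bases with parentheses (\cite{mar}, \cite{shk}) do not answer this question. They require the non-self-adjoint part of the operator to be controlled by the distances between the eigenvalues. Here the coupling between the fluid and its surface is unbounded, while the mean distance between the eigenvalues tends to zero.

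We prove that, for almost every viscosity, the root vectors form a Riesz basis with parentheses in the energy space (Theorem \ref{main}). Two facts are behind this result. A bulk mode with decay rate $\tau$ has wave length $\tau^{-1/2}$, and a surface mode with the same decay rate has wave length $\tau^{-1}$. Hence they interact mainly through the singularity of the velocity at the contact line. The first fact is that the Hilbert--Schmidt norm of this interaction is $O(\tau^{1-\delta})$ with some $\delta>0$. The second is that such a bound suffices if the problem is regarded as a two-parameter one. The spectral parameter $\lambda$ and the viscosity $\nu$ enter the equations only through $y=\lambda/\nu$ and $m=\lambda\nu$. The bulk modes are governed by $y$, the surface modes by $m$, and we average over $y$ and $m$ independently. The use of a parameter to avoid resonances is familiar from the theory of random operators \cite{weg}.

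Let us say what is assumed and what is left open. The wall and the equilibrium free surface are arbitrary smooth surfaces. The equilibrium is stable, the fluid sticks to the wall, and the contact angle lies strictly between $0$ and $\pi$. No symmetry or smallness is needed. The restriction on the angle ensures that the velocity vanishes at the contact line faster than the square root of the distance to it, and this is what gives $\delta>0$. We do not know whether the exceptional set of viscosities, which has measure zero, is empty. We also do not claim that the parentheses can be omitted.

\section{Main results}

Let $\Omega\subset\mathbb R^3$ be a bounded domain occupied by a fluid of unit density and viscosity $\nu>0$. Its boundary is the union of two compact $C^\infty$ surfaces, the wall $S$ and the free surface $\Gamma$, which meet only along their common boundary $\Sigma\neq\emptyset$, the contact line. Let $n$ be the outward normal, and let $\theta(x)$ be the angle between $S$ and $\Gamma$ at $x\in\Sigma$, measured inside $\Omega$. The velocity $u$, the pressure $p$ and the normal displacement $\zeta$ of the free surface satisfy the equations (see \cite{kk})
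\begin{equation}\label{eq}
u_t=\dv(2\nu e(u)-pI),\quad \dv u=0\quad\text{in }\Omega,
\end{equation}
and the boundary conditions
\begin{equation}\label{bc}
\begin{array}{l}
u=0\ \text{ on }S,\qquad \zeta=0\ \text{ on }\Sigma,\\[2pt]
(2\nu e(u)-pI)n=(\sigma\Delta_\Gamma\zeta-q\zeta)n,\quad \zeta_t=u\cdot n\quad\text{on }\Gamma .
\end{array}
\end{equation}
Here $e(u)$ is the symmetric part of $\nabla u$, $\sigma>0$ is the surface tension, and $q$ is a smooth real function which accounts for gravity and for the curvature of $\Gamma$. Put $\gamma u=u\cdot n|_\Gamma$ and
$$
\cV=\{u\in H^1(\Omega)^3:\ \dv u=0,\ u|_S=0\},\qquad a(u,v)=2\int_\Omega e(u):\overline{e(v)}\,dx,
$$
$$
\cE=\Big\{\zeta\in H^1_0(\Gamma):\int_\Gamma\zeta\,dS=0\Big\},\qquad
b(\zeta,\eta)=\int_\Gamma(\sigma\nabla\zeta\cdot\nabla\overline\eta+q\zeta\overline\eta)\,dS .
$$
Let $\cH$ be the closure of $\cV$ in $L^2(\Omega)^3$, and let $\cV_1=\{v\in\cV:\gamma v\in\cE\}$. By Korn's inequality, $a(u,u)$ is equivalent to $\|u\|^2_{H^1}$ on $\cV$. Thus the form $a$ defines a positive self-adjoint operator $A$ in $\cH$ with compact inverse.

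\begin{assumption}\label{as}
We assume throughout that $0<\theta(x)<\pi$ on $\Sigma$ and that the form $b$ is positive definite on $\cE$. This form is taken as the inner product in $\cE$.
\end{assumption}

\textbf{Remarks.} 1. The second condition means that the equilibrium is stable. It holds whenever $q\geq0$, for example for a horizontal free surface under gravity.

2. The first condition will be used as follows. We have $\cos(\theta/2)>\frac12\sin\theta$ for $0<\theta<\pi$. Hence one can fix $\alpha\in(\frac12,1)$ such that $\alpha\theta<\pi/2$ and $\cos\alpha\theta>\alpha\sin\theta$ everywhere on $\Sigma$. Then, for $z=\xi+i\xi'$ with $0\leq\xi\leq\alpha$,
$$
|\cos z\theta|^2=\cos^2\xi\theta+\sinh^2\xi'\theta>|z|^2\sin^2\theta .
$$
Therefore the strip $0\leq{\rm Re}\,z\leq\alpha$ contains no roots of the equation
\begin{equation}\label{roots}
\cos z\theta\,(\cos^2z\theta-z^2\sin^2\theta)=0 .
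\end{equation}
We put $\delta=\frac\alpha2-\frac14$, so that $0<\delta<\frac14$.

\begin{definition}\label{op}
The operator $\cA=\cA_\nu$ in the energy space $\cH\oplus\cE$ is defined on the pairs $(u,\zeta)\in\cV_1\times\cE$ for which there is $f\in\cH$ such that
\begin{equation}\label{weak}
\nu a(u,v)+b(\zeta,\gamma v)=(f,v),\qquad v\in\cV_1,
\end{equation}
and $\cA(u,\zeta)=(f,-\gamma u)$.
\end{definition}

We will see that $D(A)\subset\cV_1$, so $f$ is unique. Problem (\ref{eq}), (\ref{bc}) takes the form $w_t+\cA w=0$, $w=(u,\zeta)$. The \textit{normal oscillations} are the solutions whose initial data are root vectors (eigenvectors or associated vectors) of $\cA$.

We need two known facts about weak solutions $(u,p)\in H^1\times L^2$ of the stationary problem
\begin{equation}\label{st}
\begin{array}{l}
-\dv(2e(u)-pI)=f,\quad \dv u=f'\quad\text{in }\Omega,\\[2pt]
u=0\ \text{ on }S,\qquad (2e(u)-pI)n=g\ \text{ on }\Gamma .
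\end{array}
\end{equation}
Note that $u\in\cV$ solves (\ref{st}) with $f'=0$ and a suitable $p$ as soon as $a(u,v)=(f,v)+\int_\Gamma g\cdot\overline v\,dS$ for all $v\in\cV$. Let $d(x)={\rm dist}(x,\Sigma)$. We write $\|\cdot\|_U$ for the norm in $L^2(U\cap\Omega)$ and $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\textit{Estimate at the edge} (\cite{mr}, Chapters 9 and 11). Let $V^k$ be the space with the norm $\sum_{j\leq k}\|d^{\,1-\alpha-k+j}\nabla^ju\|_\Omega$. If $0<\alpha<1$ and equation (\ref{roots}) has no roots with $0\leq{\rm Re}\,z\leq\alpha$ at any point of $\Sigma$, then
\begin{equation}\label{edge}
\|u\|_{V^2}+\|p\|_{V^1}\leq C(\|f\|_{V^0}+\|f'\|_{V^1}+\|\widetilde g\|_{V^1}),
\end{equation}
where $\widetilde g$ is any extension of $g$ to $\Omega$.

\textit{Estimate away from the edge} (\cite{adn}). Let $U$ be a ball with center $x\in\overline\Omega$ and radius $\rho\leq c_0d(x)$, where $c_0$ is small, and let $[v]_{k,U}=\sum_{j\leq k}\rho^j\|\nabla^jv\|_U$. If $f'=0$, then for $k\geq0$
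\begin{equation}\label{loc}
[\nabla u]_{k+1,U}\leq C\Big(\|\nabla u\|_{2U}+\rho[f]_{k,2U}+\sum_{j\leq k+1}\rho^{j+1/2}\|\nabla^jg\|_{L^2(2U\cap\Gamma)}\Big).
\end{equation}
This is the usual local estimate for the Stokes system, rescaled to a ball of radius $\rho$. The lower order terms $u$ and $p$ are removed from its right-hand side by the inequalities of Poincar\'e and Ne\v{c}as; one subtracts a constant from $u$ away from $S$, and from $p$ away from $\Gamma$.

Denote $\Omega_r=\Omega\cap\{d<r\}$ and $\Gamma_r=\Gamma\cap\{r/2<d<2r\}$.

\begin{proposition}\label{p1}
Let $R>0$ be small, and let $u\in\cV$ solve (\ref{st}) with $f\in L^2$, $f'=0$ and $g\in H^1(\Gamma)$, where $g=0$ for $d<2R$. Then
\begin{equation}\label{tube}
\|\nabla u\|_{\Omega_r}\leq C(r/R)^\alpha\big(\|\nabla u\|_{\Omega_{2R}}+R\|f\|_{\Omega_{2R}}\big),\qquad r\leq2R .
\end{equation}
Moreover, $\gamma u\in\cE$ and
\begin{equation}\label{trace}
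\|\gamma u\|_\cE\leq C\big(R^{-1/2}\|\nabla u\|_\Omega+R^{1/2}\|f\|_\Omega+\|g\|_{L^2(\Gamma)}+R\|\nabla g\|_{L^2(\Gamma)}\big).
\end{equation}
The constants do not depend on $R$.
\end{proposition}

\textbf{Proof.} Cut the tube $\Omega_{2R}$ into pieces whose length is of order $R$. After dilation these are uniformly Lipschitz domains, each with one face on $S$ and one on $\Gamma$. The face on $S$ gives the Poincar\'e inequality
\begin{equation}\label{poi}
\|u\|_{\Omega_{2R}}\leq CR\|\nabla u\|_{\Omega_{2R}} .
\end{equation}
In each piece one can solve the equation $\dv v=p$ with $\|\nabla v\|\leq C\|p\|$ and with $v=0$ on all the faces except the one on $\Gamma$. Taking $v$ as a test function in (\ref{st}), we get $\|p\|_{\Omega_{2R}}\leq CM$, where $M=\|\nabla u\|_{\Omega_{2R}}+R\|f\|_{\Omega_{2R}}$.

Let $\chi=1$ in $\Omega_R$, $\chi=0$ outside $\Omega_{2R}$, and $|\nabla^j\chi|\leq CR^{-j}$. The pair $(\chi u,\chi p)$ solves (\ref{st}) with the data
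$$
\chi f+O\big(R^{-1}(|\nabla u|+|p|)+R^{-2}|u|\big),\qquad u\cdot\nabla\chi,\qquad(u\otimes\nabla\chi+\nabla\chi\otimes u)n,
$$
where all the terms except $\chi f$ are supported in $R\leq d\leq2R$. The right-hand side of (\ref{edge}) for these data does not exceed $CR^{-\alpha}M$. Hence $\|d^{-\alpha}\nabla u\|_{\Omega_R}\leq CR^{-\alpha}M$, which implies (\ref{tube}).

Cover $\Gamma\setminus\Sigma$ by balls $U$ with centers on $\Gamma$ and radii $\rho=c_0\min(d,R)$ so that the balls $2U$ have bounded overlap. In each of them we use (\ref{loc}) with $k=0$ and the trace inequality
\begin{equation}\label{tr0}
\|v\|_{L^2(U\cap\Gamma)}\leq C\rho^{-1/2}[v]_{1,U}.
\end{equation}
This bounds the $L^2$ norm of $\nabla u$ on $\Gamma\cap\{d>R/8\}$ by the right-hand side of (\ref{trace}). For $r\leq R/4$ it gives, together with (\ref{poi}) and (\ref{tube}),
$$
\|\nabla u\|_{L^2(\Gamma_r)}+r^{-1}\|u\|_{L^2(\Gamma_r)}\leq Cr^{-1/2}\big(\|\nabla u\|_{\Omega_{4r}}+r\|f\|_{\Omega_{4r}}\big)\leq Cr^{\alpha-1/2}R^{-\alpha}M .
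$$
Since $\alpha>1/2$, these bounds can be summed over $r=2^{-k}R$. Also $\|u\|_{L^2(\Gamma)}\leq C\|\nabla u\|_\Omega$. We obtain (\ref{trace}) and the inclusion $\gamma u/d\in L^2(\Gamma)$, which shows that $\gamma u\in H_0^1(\Gamma)$. Finally, $\int_\Gamma\gamma u\,dS=0$ because $\dv u=0$. \qed

\medskip
In particular, $D(A)\subset\cV_1$ and the operator $\gamma A^{-1}:\cH\to\cE$ is bounded. Denote its adjoint by $K$, so that $K^*=\gamma A^{-1}$.

Let us introduce the operator which describes the surface modes. For $\eta\in\cE$ let $E\eta$ be the element of $\cV$ with $\gamma E\eta=\eta$ and the least value of $a(E\eta,E\eta)$. It exists since the field $\eta n$, continued by zero to $S$, has zero flux and therefore has a solenoidal extension to $\Omega$. The same argument gives
\begin{equation}\label{ext}
a(E\eta,E\eta)\leq C\|\eta n\|^2_{H^{1/2}(\partial\Omega)}\leq C\|\eta\|_{L^2(\Gamma)}\|\eta\|_{H^1(\Gamma)} .
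\end{equation}
Thus the relation $b(B^{-1}\eta,\eta')=a(E\eta,E\eta')$ defines a positive self-adjoint operator $B$ in $\cE$ with compact inverse. We claim that $\eta\in D(B)$ if and only if there is $w\in\cV_1$ such that
\begin{equation}\label{B}
a(w,v)=b(\eta,\gamma v),\quad v\in\cV_1,\qquad\text{and then}\quad B\eta=\gamma w,\quad w=K\eta .
\end{equation}
Indeed, the range of $E$ is $a$-orthogonal to the kernel of $\gamma$, so $w=EB\eta$ satisfies the identity in (\ref{B}) when $\eta\in D(B)$. Conversely, this identity implies that $w=E\gamma w$, and hence $\eta=B^{-1}\gamma w$. The choice $v=A^{-1}f$ shows that $w=K\eta$.

The next statement is the main estimate of the paper. We denote spectral projections by $\one_{A\leq\tau}$, $\one_{B\geq\mu}$, and regard $\gamma$ as an operator with values in $\cE$.

\begin{proposition}\label{p2}
Let $\Lambda\geq1$ be fixed. For $\tau\geq1$,

a) ${\rm rank}\,\one_{A\leq\tau}\leq C\tau^{3/2}$ and ${\rm rank}\,\one_{B\leq\tau}\leq C\tau^2$;

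b) $\|\gamma\one_{A\leq\tau}\|\leq C\tau^{3/4}$ and $\|\gamma\one_{A\leq\tau}\|_2\leq C\tau^{5/4}$;

c) $\|\one_{B\geq\tau/\Lambda}\,\gamma\,\one_{A\leq\tau}\|_2\leq C\tau^{1-\delta}$.
\end{proposition}

\textbf{Proof.} We may assume that $\tau$ is large. Put $R=\tau^{-1/2}$. We have $\|u\|_{H^1}\leq C\tau^{1/2}\|u\|_{L^2}$ on the range of $\one_{A\leq\tau}$. By (\ref{ext}), $\|\eta\|_{H^1}\leq C\tau\|\eta\|_{L^2}$ on the range of $\one_{B\leq\tau}$. Thus a) follows from the minimax principle and Weyl's law for the Laplacians in $\Omega$ and $\Gamma$. The first estimate in b) is (\ref{trace}) with $f=Au$, $g=0$. The two Hilbert--Schmidt estimates will be proved in three steps.

\textit{Step 1: the operator $B$ on functions which vanish near $\Sigma$.} For small $r$ put
$$
N_r(\eta)=\sum_{j\leq3}r^{j-1}\|\nabla^j\eta\|_{L^2(\Gamma)} .
$$
Let $\eta\in\cE\cap H^3(\Gamma)$ vanish for $d<r/2$. Let $w\in\cV$ be the solution of (\ref{st}) with $f=0$, $f'=0$ and $g=(-\sigma\Delta_\Gamma\eta+q\eta)n$. Continue $\eta$ and $\gamma w$ by zero to a smooth closed surface which contains $\Gamma$. Then $a(w,w)\leq C\|\eta\|_{H^{3/2}}\|\gamma w\|_{H^{1/2}}$, and $\|\gamma w\|_{H^{1/2}}\leq C\|\nabla w\|_\Omega$ since $w=0$ on $S$. Hence, by interpolation,
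$$
\|\nabla w\|_\Omega\leq C\|\eta\|_{H^{3/2}}\leq Cr^{-1/2}N_r(\eta).
$$
Proposition \ref{p1}, with $r/4$ in place of $R$, shows that $w\in\cV_1$ and $\|\gamma w\|_\cE\leq Cr^{-1}N_r(\eta)$. By (\ref{B}), $\gamma w=B\eta$.

Fix $\eta_*\in C_0^\infty(\Gamma\setminus\Sigma)$ with $\int\eta_*dS=1$, and put $\eta^0=\eta-\eta_*\int\eta\,dS$. Then $N_r(\eta^0)\leq CN_r(\eta)$. Thus, for every $\eta\in H^3(\Gamma)$ which vanishes for $d<r/2$ and every $\mu>0$,
\begin{equation}\label{high}
\|\eta^0\|_\cE\leq CN_r(\eta),\qquad\|\one_{B\geq\mu}\eta^0\|_\cE\leq C\min\big(1,(\mu r)^{-1}\big)N_r(\eta).
\end{equation}

\textit{Step 2: sums over the eigenfunctions of $A$.} Let $u$ be a unit vector in the range of $\one_{A\leq\tau}$. The field $A^ku$ solves (\ref{st}) with $f=A^{k+1}u$, $g=0$, and $\|A^ku\|+R\|\nabla A^ku\|\leq CR^{-2k}$. Repeated use of (\ref{loc}) in balls with radii of order $R$ and the Sobolev inequality give
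$$
|\nabla^ju(x)|\leq CR^{-3/2-j},\qquad d(x)\geq R/8,\quad j\leq3 .
$$
If $d=d(x)<2R$, we apply (\ref{loc}) with $k=1$ in the ball $U$ of radius $c_0d$ centered at $x$, and then (\ref{tube}):
$$
|\nabla u(x)|\leq Cd^{-3/2}\big(\|\nabla u\|_{2U}+dR^{-2}+d^2R^{-3}\big)\leq CR^{-5/2}(d/R)^{\alpha-3/2}.
$$
Let $\{u_i\}$ be an orthonormal basis in the range of $\one_{A\leq\tau}$ which consists of eigenfunctions of $A$. The squared norm of a linear functional $l$ on this range equals $\sum|l(u_i)|^2$. Therefore
\begin{equation}\label{far}
\sum_i|\nabla^ju_i(x)|^2\leq CR^{-3-2j},\qquad d(x)\geq R/8,\quad j\leq3,
\end{equation}
and $\sum_i|\nabla u_i|^2\leq CR^{-5}(d/R)^{2\alpha-3}$ in $\Omega_{2R}$. The latter function is integrable near the curve $\Sigma$ because $2\alpha-3>-2$. Hence
\begin{equation}\label{near}
\sum_i\|\nabla u_i\|^2_{\Omega_{2R}}\leq CR^{-3}.
\end{equation}

\textit{Step 3: dyadic decomposition of the traces.} Let $r_k=2^{-k-2}R$, $k\geq0$. Choose a partition of unity $\{\chi_k\}$ on $\Gamma\setminus\Sigma$ such that $\chi_0$ is supported in $\{d>r_0/2\}$, $\chi_k$ is supported in $\Gamma_{r_k}$ for $k\geq1$, and $|\nabla^j\chi_k|\leq Cr_k^{-j}$. Put
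$$
s_k^2=\sum_iN_{r_k}(\chi_k\gamma u_i)^2 .
$$
By (\ref{far}), $s_0\leq CR^{-5/2}$. Now let $k\geq1$. For the field $u_i$ the force $f$ is $u_i$ multiplied by a number not exceeding $R^{-2}$. So (\ref{loc}) implies $[u_i]_{4,U}\leq C[u_i]_{1,8U}$ for balls $U$ centered on $\Gamma_{r_k}$ whose radii are a small multiple of $r_k$. From here and (\ref{tr0}), (\ref{poi}), (\ref{tube}) it follows that
$$
N_{r_k}(\chi_k\gamma u_i)\leq Cr_k^{-1/2}\|\nabla u_i\|_{\Omega_{4r_k}}\leq Cr_k^{\alpha-1/2}R^{-\alpha}\|\nabla u_i\|_{\Omega_{2R}} .
$$
By (\ref{near}), $s_k\leq Cr_k^{\alpha-1/2}R^{-\alpha-3/2}$.

We have $\gamma u_i=\sum_k(\chi_k\gamma u_i)^0$ in $\cE$. The triangle inequality and (\ref{high}) give
$\|\gamma\one_{A\leq\tau}\|_2\leq C\sum s_k\leq CR^{-5/2}$, which completes b). Since $0<\alpha-\frac12<1$, they also give
$$
\|\one_{B\geq\mu}\gamma\one_{A\leq\tau}\|_2\leq C\sum_k\min\big(1,(\mu r_k)^{-1}\big)s_k\leq C\mu^{-1}R^{-7/2}+C\mu^{1/2-\alpha}R^{-\alpha-3/2}.
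$$
For $\mu=\tau/\Lambda$ the right-hand side is $O(\tau^{3/4}+\tau^{5/4-\alpha/2})=O(\tau^{1-\delta})$. \qed

\medskip
Summing the first estimate in b) over dyadic parts of the spectrum of $A$, we obtain
\begin{equation}\label{dy}
\|K^*\one_{A>\tau}\|\leq C\tau^{-1/4},\qquad\|\gamma A^{-1/2}\one_{A\leq\tau}\|\leq C\tau^{1/4}.
\end{equation}
In particular, $K$ is compact.

Let us rewrite the operator $\cA$ in terms of $A,B,K$. The choice $v=A^{-1}v'$, $v'\in\cH$, in (\ref{weak}) gives $\nu u+K\zeta=A^{-1}f$. Together with (\ref{B}), this shows that
$$
D(\cA)=\{(u,\zeta):\zeta\in D(B),\ \nu u+K\zeta\in D(A)\},\quad \cA(u,\zeta)=(A(\nu u+K\zeta),-\gamma u).
$$
Put
$$
\eta=\zeta/\nu,\qquad y=\lambda/\nu,\qquad m=\lambda\nu .
$$
Then the equation $(\cA-\lambda)(u,\zeta)=(\nu f,-g)$ becomes
\begin{equation}\label{sys}
\begin{array}{l}
A(u+K\eta)-yu=f,\\[2pt]
K^*A(u+K\eta)+(m-B)\eta=g .
\end{array}
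\end{equation}
Denote by $L(y,m)$ the operator which maps $(u,\eta)$ to the left-hand side of (\ref{sys}). It does not depend on $\nu$. The resolvent $\mathcal R(\lambda)=(\cA-\lambda)^{-1}$ differs from $L(\lambda/\nu,\lambda\nu)^{-1}$ only by constant diagonal factors.

The following properties are known in substance \cite{kk}. We prove them in the form in which they are needed. Let $J(u,\zeta)=(u,-\zeta)$.

\begin{theorem}\label{t1}
For every $\nu>0$,

a) the operator $\cA$ is maximal accretive, $\cA^{-1}$ is compact, and $\cA^*=J\cA J$;

b) for each $\varepsilon>0$, the estimate $\|\mathcal R(\lambda)\|\leq C|\lambda|^{-1}$ holds when $|\arg\lambda|\geq\varepsilon$ and $|\lambda|$ is large enough.
\end{theorem}

\textbf{Proof.} If $y$ is not an eigenvalue of $A$, then (\ref{sys}) is equivalent to
$$
u=(A-y)^{-1}f-A(A-y)^{-1}K\eta,
$$
$$
\big(m-B-yK^*A(A-y)^{-1}K\big)\eta=g-K^*A(A-y)^{-1}f .
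$$
For $y=m=0$ these formulas show that $\cA$ has a compact inverse. For $w=(u,\zeta)$ and $w'=(u',\zeta')$ in $D(\cA)$, identity (\ref{weak}) gives
$$
{\rm Re}\,(\cA w,w)=\nu a(u,u),\qquad(J\cA w,w')=\nu a(u,u')+b(\zeta,\gamma u')+b(\gamma u,\zeta').
$$
Thus $\cA$ is accretive and $J\cA$ is symmetric. Both have bounded inverses, which proves a).

In the sector in b), the operators $A(A-y)^{-1}$ are uniformly bounded and tend strongly to zero as $|y|\to\infty$. Since $K$ is compact, $\|yK^*A(A-y)^{-1}K\|=o(|\lambda|)$. On the other hand, the norms of $(m-B)^{-1}$ and $(A-y)^{-1}$ are $O(|\lambda|^{-1})$. This proves b). \qed

\medskip
It remains to cross the positive semi-axis. For this purpose we treat $y$ and $m$ as independent variables and reduce (\ref{sys}) to a finite system. Fix $\Lambda\geq2$, let $\tau$ be large, and put $Q=[\tau/\Lambda,\Lambda\tau]^2$. Let $Q'\subset\mathbb C^2$ consist of the points $(y,m)$ whose coordinates lie within the distance $\tau/(2\Lambda)$ of the segment $[\tau/\Lambda,\Lambda\tau]$. The constants below may depend on $\Lambda$, but not on $\tau$.

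Let $\cH_0$ be the range of $\one_{A\leq2\Lambda\tau}$, let $\cE_0$ be the range of $\one_{\tau/(4\Lambda)\leq B\leq2\Lambda\tau}$, and let $\cH_1,\cE_1$ be their orthogonal complements. We write $u_0,u_1,\eta_0,\eta_1$ and so on for the components of vectors, and $K_j\eta$ for the component of $K\eta$ in $\cH_j$. For $(y,m)\in Q'$, the first equation in (\ref{sys}) determines
\begin{equation}\label{u1}
u_1=(A-y)^{-1}f_1-A(A-y)^{-1}K_1\eta ,
\end{equation}
and the rest of the system takes the form
$$
(A-y)u_0+G\eta=f_0,\qquad G^*u_0+(m-B+W)\eta=g',
$$
where $g'=g-K_1^*A(A-y)^{-1}f_1$ and
$$
G=AK_0,\qquad G^*=\gamma|_{\cH_0},\qquad W=K_0^*AK_0-yK_1^*A(A-y)^{-1}K_1 .
$$
By (\ref{dy}), $\|W\|\leq C\tau^{1/2}$. Let $G_j$ be the restriction of $G$ to $\cE_j$, and let $W_{jk}$ be the blocks of $W$. The operator $T=(m-B+W_{11})^{-1}$ exists in $\cE_1$, and $\|T\|\leq C/\tau$. Hence
\begin{equation}\label{e1}
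\eta_1=T(g_1'-G_1^*u_0-W_{10}\eta_0),
\end{equation}
and we arrive at the system
\begin{equation}\label{F}
F\begin{pmatrix}u_0\\ \eta_0\end{pmatrix}=\begin{pmatrix}f_0-G_1Tg_1'\\ g_0'-W_{01}Tg_1'\end{pmatrix},\qquad
F(y,m)=\begin{pmatrix}X-y&Z\\ Z'&m-Y\end{pmatrix},
\end{equation}
where
$$
\begin{array}{ll}
X=A-G_1TG_1^*,&\quad Y=B-W_{00}+W_{01}TW_{10},\\[2pt]
Z=G_0-G_1TW_{10},&\quad Z'=G_0^*-W_{01}TG_1^* .
\end{array}
$$
These matrices are holomorphic in $Q'$. On $Q$ we have $X=X^*$, $Y=Y^*$ and $Z'=Z^*$. Proposition \ref{p2} has the following three consequences.

(i) The terms of $X,Y,Z,Z'$ which depend on $(y,m)$ have norms $O(\tau^{1/2})$ in $Q'$. By the Cauchy inequality, their first derivatives are $O(\tau^{-1/2})$ in the neighborhood of $Q$ of half the width.

(ii) In $Q'$ we have $\|Z\|_2\leq\|G_0\|_2+C\tau^{-1/2}\|G\|_2\leq C\tau^{1-\delta}$.

(iii) If $F$ is invertible, then so is $L$, and formulas (\ref{u1})--(\ref{F}) give
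\begin{equation}\label{schur}
L^{-1}=M_+F^{-1}M_-+M_0,\qquad\|M_\pm\|\leq C,\quad\|M_0\|\leq C/\tau,
\end{equation}
where $M_\pm,M_0$ are holomorphic in $Q'$.

\begin{definition}\label{good}
A point $(y,m)\in Q$ is called non-resonant if the matrices $X-y$ and $Y-m$ at this point have no eigenvalues in $(-\tau^{-2},\tau^{-2})$, and the matrix
$$
\Theta=(|X-y|+\tau^{-2})^{-1/2}\,Z\,(|Y-m|+\tau^{-2})^{-1/2}
$$
satisfies the inequality $\|\Theta\|\leq\tau^{-\delta/2}$. The other points of $Q$ are called resonant.
\end{definition}

\begin{proposition}\label{p3}
The area of the set of resonant points does not exceed $C\tau^{2-\delta/2}$.
\end{proposition}

\textbf{Proof.} By (i), the ordered eigenvalues of $X-y$ decrease in $y$ at a rate not less than $1/2$. The same is true for $Y-m$ as a function of $m$. By Proposition \ref{p2}\,a), there are at most $C\tau^2$ of these eigenvalues. Hence the first condition of Definition \ref{good} fails on a set of area $O(\tau)$.

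In order to treat the second condition, put $\varphi_h(\xi)=h/(\xi^2+h^2)$. For a constant matrix $V:\cE_0\to\cH_0$, define
$$
\Phi(h_1,h_2)=\iint_Q\tr\big[\varphi_{h_1}(X-y)\,V\,\varphi_{h_2}(Y-m)\,V^*\big]\,dy\,dm .
$$
Let us show that
\begin{equation}\label{av}
\Phi(h_1,h_2)\leq C\|V\|_2^2,\qquad h_1,h_2\geq\tau^{-2}.
\end{equation}
The difficulty is that $X$ and $Y$ depend on both variables. We will freeze them on successively longer intervals. If $D,D'$ are Hermitian matrices and $\|D-D'\|\leq c_1h$, then $\|(D'-ih)v\|\leq(1+c_1)\|(D-ih)v\|$ for all $v$, and therefore
\begin{equation}\label{cmp}
\varphi_h(D)\leq(1+c_1)^2\varphi_h(D').
\end{equation}
The integrand in $\Phi$ is monotone in each of the two positive matrices $\varphi_{h_1}(\cdot)$, $\varphi_{h_2}(\cdot)$.

Suppose first that $h_1,h_2\geq\tau^{1/2}$. By (i) and (\ref{cmp}), one can replace $X,Y$ by their values at a fixed point of $Q$ at the cost of a constant factor. After this replacement, the integral over the whole plane equals $\pi^2\|V\|_2^2$. So (\ref{av}) holds in this case.

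Suppose now that $h_1\leq h_2$ and $h_1<\tau^{1/2}$. Put $H=\tau^{1/2}h_1<\tau$, and divide the range of $y$ into intervals $I$ with lengths between $H$ and $2H$. For $y'\in I$ and all real $\xi$,
$$
\int_I\varphi_{h_1}(\xi-y)\,dy\leq CH\varphi_H(\xi-y').
$$
For fixed $m$, the matrices $X,Y$ vary on $I$ by at most $Ch_1\leq Ch_2$. By (\ref{cmp}) they can be replaced by their values $X',Y'$ at $(y',m)$. Thus the integral over $I$ does not exceed
$$
CH\tr\big[\varphi_H(X'-y')\,V\,\varphi_{h_2}(Y'-m)\,V^*\big].
$$
Averaging over $y'\in I$, summing over $I$ and integrating in $m$, we get
$$
\Phi(h_1,h_2)\leq C\Phi(\tau^{1/2}h_1,h_2).
$$
The case $h_2\leq h_1$ is symmetric. After at most ten such steps both arguments are not less than $\tau^{1/2}$, and (\ref{av}) follows.

On $Q$, the norms of $X-y$ and $Y-m$ are $O(\tau)$. For $|\xi|\leq C\tau$,
$$
(|\xi|+\tau^{-2})^{-1}\leq C\sum_h\varphi_h(\xi),
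$$
where $h$ runs over $O(\log\tau)$ numbers $2^k\tau^{-2}$, $k\geq0$. Let $\Theta_V$ be the matrix $\Theta$ with $Z$ replaced by $V$. Then (\ref{av}) gives
$$
\iint_Q\|\Theta_V\|_2^2\,dy\,dm\leq C\|V\|_2^2\log^2\tau .
$$
Finally, divide $Q$ into a bounded number of squares whose sides are a small multiple of $\tau$. By (ii) and the Cauchy inequalities, the Taylor series of $Z$ on each square has the form
$$
Z=\sum_{k,l\geq0}c_{kl}(y,m)V_{kl},\qquad|c_{kl}|\leq2^{-k-l},\quad\|V_{kl}\|_2\leq C\tau^{1-\delta},
$$
with constant matrices $V_{kl}$. Hence, by the triangle inequality,
$$
\iint_Q\|\Theta\|_2^2\,dy\,dm\leq C\tau^{2-2\delta}\log^2\tau .
$$
By Chebyshev's inequality, $\|\Theta\|>\tau^{-\delta/2}$ only on a set of area $O(\tau^{2-\delta}\log^2\tau)$. \qed

\medskip
We can now prove the main result. Let $x_j$, $j\geq0$, be an increasing sequence of positive numbers such that the lines ${\rm Re}\,\lambda=x_j$ are free from the eigenvalues of $\cA$. By Theorem \ref{t1}, each half-plane ${\rm Re}\,\lambda<x_j$ contains finitely many eigenvalues. Let $P_j$ be the corresponding Riesz projection, and let $\Pi_0=P_0$, $\Pi_j=P_j-P_{j-1}$. Thus the range of $\Pi_j$, $j\geq1$, is spanned by the root vectors for the eigenvalues with $x_{j-1}<{\rm Re}\,\lambda<x_j$.

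\begin{theorem}\label{main}
Let Assumption \ref{as} hold. Then for almost every $\nu>0$ the root vectors of the operator $\cA_\nu$ form a Riesz basis with parentheses in $\cH\oplus\cE$. Namely, there exist numbers $x_j\in[2^j,2^{j+1})$ and a constant $C$ such that, for all $w\in\cH\oplus\cE$,
\begin{equation}\label{basis}
w=\sum_{j\geq0}\Pi_jw,\qquad C^{-1}\|w\|^2\leq\sum_{j\geq0}\|\Pi_jw\|^2\leq C\|w\|^2 ,
\end{equation}
and the series for $w$ converges unconditionally.
\end{theorem}

\begin{corollary}\label{cor}
For almost every $\nu>0$, the solution of problem (\ref{eq}), (\ref{bc}) with arbitrary initial data $w$ of finite energy equals $\sum_je^{-t\cA}\Pi_jw$. Each term is a finite sum of normal oscillations, and the series converges unconditionally in the energy norm, uniformly in $t\geq0$.
\end{corollary}

\textbf{Proof.} \textit{Step 1: the choice of $\nu$ and $x_j$.} It is enough to consider $\nu\in[2/\Lambda,\Lambda/2]$ with an arbitrary fixed $\Lambda>2$. For these $\nu$ and $x\in[\tau,2\tau)$, the map $(x,\nu)\mapsto(x/\nu,x\nu)$ is injective, takes values in $Q$, and has the Jacobian $2x/\nu$, which is of order $\tau$. By Proposition \ref{p3}, the set of those $\nu$ for which the point $(x/\nu,x\nu)$ is resonant for all $x\in[\tau,2\tau)$ has measure $O(\tau^{-\delta/2})$. Put $\tau=2^j$ and apply the Borel--Cantelli lemma. For almost every $\nu$ and all sufficiently large $j$ we obtain $x_j\in[2^j,2^{j+1})$ such that the point $(x_j/\nu,x_j\nu)$ is non-resonant. We fix such a $\nu$. The finitely many remaining $x_j$ are chosen so that they differ from the real parts of the eigenvalues.

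\textit{Step 2: the resolvent on the line ${\rm Re}\,\lambda=x_j$.} Let $j$ be large, $\tau=2^j$, and $\lambda=x_j+is$, where $|s|\leq c\tau$ and $c=1/(4\Lambda^2)$. Let $F_s=F(\lambda/\nu,\lambda\nu)$, and let $y,m,X,Y,Z$ denote the values at $s=0$. By (i),
$$
F_s=D_s+\begin{pmatrix}0&Z\\ Z^*&0\end{pmatrix}+O(\tau^{-1/2}|s|),\quad
D_s=\begin{pmatrix}X-y-is/\nu&0\\0&m-Y+is\nu\end{pmatrix}.
$$
The matrix $D_s$ is normal, and $|D_0|+\tau^{-2}+|s|\leq C|D_s|$ by the first condition of Definition \ref{good}. The second condition then gives
$$
\big\||D_s|^{-1/2}(F_s-D_s)|D_s|^{-1/2}\big\|\leq C\tau^{-\delta/2}.
$$
Hence $F_s$ is invertible, and
$$
\|F_s^{-1}-D_s^{-1}\|\leq C\tau^{-\delta/2}(|s|+\tau^{-2})^{-1}.
$$
The integral of the right-hand side over $|s|\leq c\tau$ is $O(\tau^{-\delta/2}\log\tau)$. The integral of $D_s^{-1}$ is bounded in norm by the spectral theorem, since $|\int_{-b}^b(\xi\pm is)^{-1}ds|\leq\pi$ for $b>0$ and real $\xi\neq0$. By the Cauchy inequality, the factors $M_\pm$ in (\ref{schur}) differ from their values at $s=0$ by $O(|s|/\tau)$. Thus $\mathcal R(x_j+is)$ exists, and
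\begin{equation}\label{res}
\|\mathcal R(x_j+is)\|\leq\frac C{|s|+\tau^{-2}},\qquad\Big\|\int_{-c\tau}^{c\tau}\mathcal R(x_j+is)\,ds\Big\|\leq C .
\end{equation}

\textit{Step 3: convergence of the expansions.} Let $\mathcal C_j$ be the positively oriented boundary of the rectangle with the vertices $\pm x_j\pm ic\tau$. By Theorem \ref{t1}, for large $j$ it surrounds all the eigenvalues with ${\rm Re}\,\lambda\leq x_j$, and $\|\mathcal R\|\leq C/\tau$ on its left and horizontal sides. We have
$$
P_j=-\frac1{2\pi i}\int_{\mathcal C_j}\mathcal R(\lambda)\,d\lambda,\qquad
\cA P_j=-\frac1{2\pi i}\int_{\mathcal C_j}\lambda\mathcal R(\lambda)\,d\lambda,
$$
$$
\cA^{-1}(I-P_j)=\frac1{2\pi i}\int_{\mathcal C_j}\lambda^{-1}\mathcal R(\lambda)\,d\lambda .
$$
On the right side of the rectangle, $\lambda^{\pm1}=x_j^{\pm1}(1+O(|s|/\tau))$. Therefore (\ref{res}) implies
\begin{equation}\label{proj}
\|P_j\|\leq C,\qquad\|\cA P_j\|\leq C2^j,\qquad\|\cA^{-1}(I-P_j)\|\leq C2^{-j}.
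\end{equation}
With a larger $C$ these estimates hold for all $j$. The last one shows that $P_jw\to w$ for $w\in D(\cA)$, and the first one extends the convergence to all $w$.

\textit{Step 4: equivalence of the norms.} Let $\psi(z)=z(1+z)^{-2}$. Every injective maximal accretive operator in a Hilbert space satisfies the quadratic estimate \cite{mc}
$$
\|w\|^2\leq C\int_0^\infty\|\psi(s\cA)w\|^2\,\frac{ds}s .
$$
Let $w_j$ belong to the range of $\Pi_j$. By (\ref{proj}), $\|\cA^{\pm1}w_j\|\leq C2^{\pm j}\|w_j\|$. Since $\|(I+s\cA)^{-1}\|\leq1$, it follows that
$$
\|\psi(s\cA)w_j\|\leq C\beta_j(s)\|w_j\|,\qquad\beta_j(s)=\min\big(2^js,(2^js)^{-1}\big).
$$
The quantities $\sum_j\beta_j(s)$ and $\int_0^\infty\beta_j(s)\,ds/s$ are bounded uniformly in $s$ and $j$. Thus the Cauchy--Schwarz inequality gives, for all finite sums,
\begin{equation}\label{up}
\Big\|\sum w_j\Big\|^2\leq C\sum\|w_j\|^2 .
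\end{equation}
The contours $\mathcal C_j$ are symmetric with respect to the real axis, so $\Pi_j^*=J\Pi_jJ$. Hence (\ref{up}) also holds for vectors $w_j$ in the ranges of $\Pi_j^*$, and
$$
\sum_{j\leq N}\|\Pi_jw\|^2=\Big(w,\sum_{j\leq N}\Pi_j^*\Pi_jw\Big)\leq C\|w\|\Big(\sum_{j\leq N}\|\Pi_jw\|^2\Big)^{1/2}.
$$
This proves the right inequality in (\ref{basis}). The left inequality and the unconditional convergence follow from it, (\ref{up}) and Step 3. The Corollary is a consequence of the Theorem, since $\|e^{-t\cA}\|\leq1$. \qed

\end{document}
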